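# Escape from metastable states in the spherical p-spin glass. The optimal action.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the exponentially small probability that the spherical p-spin glass, below its dynamical transition, passes to an uncorrelated state in a time independent of its size. No ansatz is made for the instanton. In an explicit temperature range, which for p = 3 contains the whole interval between the static and dynamical transitions, this probability equals the Gibbs weight of the threshold states to exponential accuracy. At every lower temperature the same holds for trajectories that visit an explicit finite number of states. The action for escape from the highest states is zero, and transitions between deeper states obey a bound linear in their depth.

Below its dynamical transition a mean field glass changes state only through rare fluctuations, of probability $e^{NA}$. Static methods give free energy profiles and saddles around a state [1–3], and spectral gap estimates give one-sided bounds on relaxation times [4]. Neither determines the action $A$. Lopatin and Ioffe [5] obtained an action for escape from the highest states of the p-spin model by reversing a relaxation in time, but this treats only one family of trajectories. The same is true of instantons through a prescribed saddle [3]. General instanton equations have been solved numerically at finite times [6,7], and their long time limit was left open. An exact solution is known for quadratic landscapes [8]. Here we find the optimum over all trajectories for $p\ge3$, by proving matching upper and lower bounds.

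We write $\langle a,b\rangle=a\cdot b/N$, $|a|^2=\langle a,a\rangle$ and $\mathrm{tr}=N^{-1}\mathrm{Tr}$. The words "unit" and "orthonormal" refer to this product, and $dx$ is the uniform probability on the sphere $|x|=1$. The energy is $-H$, where
$$H(x)=Nh(x)=N^{-(p-1)/2}\sum J_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}$$
with independent standard Gaussian couplings. Its covariance is $N\xi(\langle x,y\rangle)$ with $\xi(s)=s^p$. Our $\beta=1/T$ is that of Ref. [5] divided by $\sqrt2$. The Langevin equation, in Itô form, is
$$d\sigma=[b(\sigma)+\sigma/N]\,dt+\sqrt2\,\Pi_\sigma^\perp dB,\qquad b(x)=\beta\nabla H(x)-\mu(x)x,\qquad \mu=1+p\beta h. \tag{1}$$
It is reversible for the Gibbs measure $Z^{-1}e^{\beta H}dx$. We denote by $P$ the law of the stationary trajectory at fixed couplings.

Earlier work gives the following picture of the model. Only item (i) is used as an input in our proofs.

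(i) $N^{-1}\ln Z$ converges in probability to the Crisanti–Sommers value $F$. It equals $\beta^2/2$ for $\beta\le\beta_s$, where $\beta_s^2=\inf_{0<s<1}[-\ln(1-s)-s]/s^p$ [9].

(ii) The dynamical transition is at $\beta_d^2=(p-1)^{p-1}/[p(p-2)^{p-2}]$. For $\beta>\beta_d$ the Thouless–Anderson–Palmer (TAP) states are centered on critical points $y$ of $H$. They are labeled by their depth $E=h(y)\ge E_{th}=2\sqrt{(p-1)/p}$ [10]. The self-overlap $q=q(E)\in[q_{th},1)$ is fixed by
$$E=\tfrac12E_{th}(z+1/z),\qquad z(q)=\beta(1-q)\sqrt{\xi''(q)}, \tag{2}$$
where $q_{th}$ is the largest root of $z=1$ in $(0,1)$. The annealed weight of all states of depth $E$ is $e^{N\Phi(E)}$, with
$$\Phi(E)=\tfrac12(1-\ln p-E^2)+\Lambda(E)+\beta q^{p/2}E+\tfrac12\ln(1-q)+\tfrac{\beta^2}{2}\big[1-\xi(q)-(1-q)\xi'(q)\big]. \tag{3}$$
Here $\Lambda(E)=\int\ln|pE-t|\,\nu(dt)$, and $\nu$ is the semicircle law of variance $p(p-1)$. The first two terms are the complexity.

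(iii) After a quench the system ages at the threshold, with fluctuation-dissipation ratio $X=(p-2)(1-q_{th})/q_{th}$ [11]. This ratio decreases from 1 at $T_d$ to 0 at $T=0$. The threshold states are expected to form a channel without extensive barriers [2,11].

The threshold weight $\Phi_{th}=\Phi(E_{th})$ is elementary. Put $w=q_{th}/(1-q_{th})$ and $\theta=w-(p-2)=(p-2)(1/X-1)$. Since $\Lambda(E_{th})=\frac12[1+\ln p(p-1)]$, Eqs. (2) and (3) give
$$\beta^2=\frac{(1+w)^p}{p(p-1)w^{p-2}},\qquad \Phi_{th}=\frac{\beta^2}2-G,\qquad G=\frac12\ln\Big(1+\frac\theta{p-1}\Big)-\frac{\theta}{2(p-1)}+\frac{\theta^2}{2p(p-1)}. \tag{4}$$

We seek the probability of escape in the sense of Ref. [5]: the system must settle in a state uncorrelated with the one it left. Let $\mathcal E_k$ be the event that $[0,t]$ contains $k$ intervals of length $L$ such that $|\langle\sigma_s,\sigma_{s'}\rangle|\le\eta$ whenever $s$ and $s'$ lie in different intervals. A single escape is $k=2$. Nothing is assumed about the trajectory between the intervals.

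To specify a state, take a time block $[a,a+\tau]$. Let $m$ be the average of $\sigma$ over it, and let $y=m/|m|$. We say that the trajectory *rests at depth $E$* on the block if, with $q=q(E)$,
$$|\nabla H(y)-pEy|\le\epsilon,\qquad |\langle\sigma_a,y\rangle-\sqrt q|\le\epsilon,\qquad \tau^{-2}\!\iint(\langle\sigma_s,\sigma_{s'}\rangle-q)^2ds\,ds'\le\epsilon^2. \tag{5}$$
The union of the states of depth $E$, denoted $\mathcal B(E)$, is the set of points $\sigma_a$ satisfying the first two conditions for some unit $y$.

The *action* of an event is $N^{-1}$ times the logarithm of its probability. We first let $N\to\infty$, in probability over the couplings, then $t\to\infty$, then $L\to\infty$, and last $\eta,\epsilon\to0$. All statements apply to both the upper and the lower limits. Set
$$\lambda=\frac{p-2}{2\sqrt{p(p-1)}} .$$
Our results, for all $p\ge3$, $k\ge2$ and $T<T_d$, are the following.

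**(a)** *The action $A_k$ of $\mathcal E_k$ under $P$ is*
$$A_k=\Phi_{th}-F\qquad\text{whenever}\qquad X\ge\frac2{k+1}. \tag{6}$$
*Without the condition on $X$,*
$$\Phi_{th}\le A_k+F\le\max_{E\ge E_{th}}\big[\Phi(E)-(k-1)\lambda(E-E_{th})\big]. \tag{7}$$

**(b)** *Conditioned on starting in the highest states, $\sigma_0\in\mathcal B(E_{th})$, the action of $\mathcal E_k$ is zero.*

**(c)** *The action for resting at depths $E_1$ and $E_2$ on two blocks with mutual overlaps at most $\eta$ is at most*
$$\min\big\{\Phi(E_1)-\lambda(E_2-E_{th}),\ \Phi(E_2)-\lambda(E_1-E_{th})\big\}-F. \tag{8}$$

For a single escape, (6) holds when $w\le3(p-2)/2$. For $p=3$ this is the range $4/3<\beta^2\le125/72$, and for large $p$ it tends to $\frac23e^{1/6}\le T/T_d<1$. Taking $s=q_{th}$ in (i) shows that the range reaches $T_s$ if $\ln(1+w)-w/(1+w)\le w^2/[p(p-1)]$ at its endpoint. This is true for $3\le p\le8$. Above $T_s$, Eq. (6) reads $A_2=-G$, so for every $p$
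$$A_2\simeq-\frac{p-2}{p}\Big(1-\frac T{T_d}\Big)^2\qquad(T\to T_d). \tag{9}$$

In our notation, the action found in Ref. [5] for the highest states is $G-\frac12(\beta-\beta_d)^2<0$. By (b) the optimal value is zero, as the picture (iii) suggests, so that instanton is not the dominant one. The main point of (a) is the converse: no trajectory through deeper states does better than the threshold channel, although these states can have exponentially larger weight.

The argument runs as follows. A trajectory of bounded action must rest in TAP states almost all the time. Among the $k$ states it visits, choose the shallowest, of depth $E$. Starting there has weight at most $e^{N\Phi(E)}$. As in Ref. [5], reversibility turns the past and the future into two causal runs. These runs learn about $H$ only by evaluating its gradient. We show that any such procedure pays at least $\lambda(E-E_{th})$ in action for each orthogonal state of depth $E$ or more that it finds. When the total price exceeds the gain $\Phi(E)-\Phi_{th}$, the threshold is optimal. Slow cooling supplies trajectories that attain the bound.

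We turn to the proofs, beginning with two uniform properties of the couplings. Below, $\kappa$ denotes positive constants independent of $N$. The first property is that $h$ and its derivatives, as multilinear forms in the norm $|\cdot|$, are bounded by a constant $K$ on $|x|\le3$. This is the standard bound on a Gaussian tensor, and for large $K$ it fails with probability at most $e^{-\kappa K^2N}$. The second is that for each $n$, uniformly over points of this ball,
$$\mathrm{tr}\,\nabla^2H(x_1)\cdots\nabla^2H(x_n)=\sum_{\pi}\prod_{(i,j)\in\pi}\xi''(\langle x_i,x_j\rangle)+o(1), \tag{10}$$
where $\pi$ runs over noncrossing pairings.

At fixed points the Hessians are correlated GOE matrices up to terms of bounded rank, and (10) is the usual Wick rule [12]. On the convex set of couplings with the first property, the left side is $O(1/N)$-Lipschitz in $J$. A fixed deviation therefore has probability at most $e^{-\kappa N^2}$, and a net of $e^{O(N)}$ points gives uniformity. We call $\Omega$ the event, of probability tending to one, on which both properties hold.

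We also need to discretize (1). Restore the radial noise using a scalar Brownian motion $W$ independent of $\sigma$. Let $d\tilde\sigma=b(\tilde\sigma)dt+\sqrt2dB$, with $b$ smoothly cut off outside $|x|\le2$. The two noises differ by $\sqrt{2/N}\int\sigma\,dW$. On $\Omega$, Gronwall's inequality keeps $\tilde\sigma$ within any fixed distance of $\sigma$ over a bounded time, except with conditional probability $e^{-\kappa N}$ given the whole path $\sigma$. Imposing this closeness thus changes the probability of any path event by at most a factor 2. The Euler scheme with small step $\delta$ follows $\tilde\sigma$ to accuracy $\gamma$, except with probability $e^{-\kappa\gamma^2N/\delta}$. This exponent can be made as large as we wish.

One more function is needed, $\phi(s)=(1-s)^{-1}-\beta^2\xi'(s)$. We have $\phi'=(1-z^2)/(1-s)^2$, and $z$ is unimodal. So for $\beta\ge\beta_d$ the only local minima of $\phi$ on $[0,1)$ are $\phi(0)=1$ and $\phi(q_{th})=1-w\theta/(p-1)$. Define
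$$h_*(\beta)=\beta+\frac{\min\phi-1}{p\beta}.$$
This equals $\beta$ for $\beta\le\beta_d$, and $\beta-w\theta/[p(p-1)\beta]$ for $\beta>\beta_d$. From (4),
$$\frac{dG}{dw}=\frac{\theta(p-2+2\theta)}{2p(p-1)(1+w)},\qquad\frac{d\ln\beta}{dw}=\frac{p-2+2\theta}{2w(1+w)}.$$
Since $G=0$ at $\beta_d$, it follows that
$$\int_0^\beta h_*(\beta')\,d\beta'=\Phi_{th}. \tag{11}$$

The first of our three steps shows that even rare trajectories rest most of the time. Relations of this kind between slow dynamics, the fluctuation-dissipation theorem and the TAP equations are familiar in physics [13]. We need a version with a large deviation bound.

**(I)** *Fix $\beta>0$, $\epsilon>0$ and a sufficiently large $\tau$. Call an integer time $a$ good if $h(\sigma_a)\ge h_*(\beta)-\epsilon$ and, when $\beta>\beta_d$, the trajectory rests on $[a,a+\tau]$ at some depth $E\ge E_{th}$. Given $M$, the following holds for all large $L$, on $\Omega$ and for large $N$. With $P$-probability at least $1-e^{-MN}$, all but $\epsilon L$ of the times $0,\dots,L-1$ are good.*

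To prove this, define $\partial_tU_{t,s}=[\beta\nabla^2H(\sigma_t)-\mu(\sigma_t)]U_{t,s}$ with $U_{s,s}=1$, and put $R(t,s)=\mathrm{tr}\,U_{t,s}$. Expand $U$ in its time-ordered series, apply (10), and sum over the partner of the first factor, as in the derivation of the response equation in Ref. [14]. For every path,
$$\mathrm{tr}[\nabla^2H(y)U_{t,s}]=\beta\int_s^t\xi''(\langle y,\sigma_u\rangle)R(t,u)R(u,s)\,du+o(1). \tag{12}$$
Both sides are polynomials of bounded degree in $y$, so (12) may be differentiated in $y$.

For $s_1<s_2\le t$, put $\Delta=\sigma_{s_2}-\sigma_{s_1}$ and $I=\int_{s_1}^{s_2}b(\sigma_s)ds$. Consider the tests
$$\sup_{s_1\le s\le s_2}|\sigma_s-\sigma_{s_1}|\le\mathrm{const}\sqrt{s_2-s_1}\qquad(s_2-s_1\le1), \tag{13}$$
$$\langle v,\sigma_t\rangle=\langle v,\mathbb E(\sigma_t\,|\,\sigma_{s_1})\rangle, \tag{14}$$
$$\langle f(\sigma_t),\Delta-I\rangle=2\int_{s_1}^{s_2}\mathrm{tr}[f'(\sigma_t)U_{t,s}]\,ds. \tag{15}$$
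Here $f(x)$ is $x$, or $v$, or $\nabla^2H(m+\alpha(x-m))v$ with $0\le\alpha\le1$, and $f'$ is its Jacobian. The vectors $v$ and $m$ are bounded, with $|m|\le1$, and are determined by the path up to $s_1$.

Given that part of the path, each test fails by more than a fixed tolerance with probability at most $e^{-\kappa N}$. For (13) this is a Brownian estimate. For the others, replace $\sigma$ by $\tilde\sigma$ and $\Delta-I$ by $\sqrt2(B_{s_2}-B_{s_1})$. After truncating the norm of the noise, each side is an $O(N^{-1/2})$-Lipschitz function of $B$, so it concentrates. The two sides of (15) have asymptotically equal means by Gaussian integration by parts. Indeed, the derivative of $\tilde\sigma_t$ with respect to the noise at time $s$ is $\sqrt2U_{t,s}$, apart from the rank one term coming from $\nabla\mu$, which changes the normalized trace by $O(1/N)$. By reversibility, the time-reversed tests obey the same bounds given the future. Combining the two directions is the forward-backward device of Lyons and Zheng [15].

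Only countably many tests are needed, with rational times and parameters. Take any sequence of couplings in $\Omega$ and of paths, with $N\to\infty$, that passes more and more of the tests, in both directions, with vanishing tolerance. Take limits along an ultrafilter, so that bounded sequences of vectors form a Hilbert space. The limiting path is continuous by (13) and satisfies (12)–(15) exactly. We now classify such paths.

The reversed form of (15) with constant $f$ says that $\Delta+I$ is orthogonal to vectors determined by the path after $s_2$. If the parameters of $f$ can also be determined from that part of the path, adding the two relations gives
$$\langle f(\sigma_t),\sigma_{s_2}-\sigma_{s_1}\rangle=\int_{s_1}^{s_2}\mathrm{tr}[f'(\sigma_t)U_{t,s}]\,ds. \tag{16}$$
For $f(x)=x$ this reads $\partial_sC(t,s)=R(t,s)$, where $C(t,s)=\langle\sigma_t,\sigma_s\rangle$ and $t>s$. Time reversal transposes $U$, so also $\partial_tC(t,s)=-R(t,s)$. Hence $C$ and $R$ depend only on $t-s$, and $R=-\dot C$. Equation (12) gives
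$$\dot R(t)=-\mu R(t)+\beta^2\int_0^t\xi''(C(t-u))R(t-u)R(u)\,du,\qquad R(0)=1, \tag{17}$$
where $\mu=-\dot R(0)$ is constant along the path.

Applying (14) in both directions from time zero gives $C(2t)=|\mathbb E(\sigma_t|\sigma_0)|^2\ge0$. Then (17) implies $R>0$, so $C$ decreases to some $q\in[0,1)$. Integrating (17),
$$R(t)=1-\mu[1-C(t)]+\beta^2\int_0^t[\xi'(1)-\xi'(C(t-u))]R(u)\,du. \tag{18}$$
The right side converges as $t\to\infty$, and its limit is zero because $R$ is integrable. Thus
$$\mu=\phi(q)+\beta^2\xi'(1), \tag{19}$$
which gives $h(\sigma_0)\ge h_*(\beta)$. At finite $t$, use $C(t-u)\ge C(t)$ and $R(t)>0$ in (18). We obtain $\phi(s)>\phi(q)$ for all $s\in(q,1)$. For $\beta>\beta_d$ the global minimum of $\phi$ is at $q_{th}$, so $q\ge q_{th}$.

Since $C(t)\to q$, averages of $\sigma$ over long intervals converge to a single vector $m$, with $\langle m,\sigma_s\rangle=|m|^2=q$. This vector can be approximated from the remote past and from the remote future. We may therefore use $m$, and $v=m$ or $v=\nabla H(m)$, as parameters in (15) and (16). Taking $f=v$ shows that $\langle v,\sigma_s\rangle$ is constant, hence equal to $\langle v,m\rangle$, and that
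$$\beta\langle v,\nabla H(\sigma_0)\rangle=\mu\langle v,m\rangle. \tag{20}$$

Next put $y_\alpha=m+\alpha(\sigma_0-m)$ and take the third choice of $f$ in (16), with $t=s_2=0$. Average over $s_1$ in a long interval of the past. The left side becomes $\partial_\alpha\langle v,\nabla H(y_\alpha)\rangle$. The derivative of (12) evaluates the right side:
$$\partial_\alpha\langle v,\nabla H(y_\alpha)\rangle=\alpha\beta\langle v,m\rangle(1-q)\int_0^\infty\xi'''\big(q+\alpha(C(u)-q)\big)R(u)\,du.$$
Because $R=-\dot C$, this equals $\beta\langle v,m\rangle(1-q)[\xi''(q+\alpha(1-q))-\xi''(q)]$. Integrate over $\alpha\in[0,1]$ and use (19) and (20). We find that the vector
$$\beta\nabla H(m)-\Big[\frac1{1-q}+\beta^2(1-q)\xi''(q)\Big]m$$
is orthogonal to both $m$ and $\nabla H(m)$, so it vanishes. This is the TAP equation. For $\beta>\beta_d$ and $y=m/\sqrt q$, it states that $\nabla H(y)=pEy$, with $E$ given by (2).

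For $\beta>\beta_d$ the convergence $C(t)\to q$ is uniform over all limiting paths. The values of $\mu$ in a bounded closed interval for which (18) has a solution with $0\le C\le1$ form a compact set. The solution and the root $q\ge q_{th}$ of (19) are continuous in $\mu$, so Dini's theorem applies. Thus for large $\tau$, time zero is good with accuracy $\epsilon/2$ for every limiting path.

It follows by contradiction that finitely many tests, with a fixed tolerance and involving only times in some $[-t_0,t_0]$, imply that time zero is good for large $N$. If more than $\epsilon L$ times are not good, at least half of them fail a test in the same time direction. Among these, at least $\epsilon L/4t_0$ are separated by $2t_0$. Successive conditioning bounds the probability of this by $2^{L+1}e^{-\kappa N\epsilon L/4t_0}$, which proves (I).

The second step concerns *gradient procedures*. Such a procedure uses randomness independent of $H$ and evaluates $\nabla H$ at $n$ adaptively chosen points, with $n$ independent of $N$. Orthonormalize these points in order as $e_1,\dots,e_n$, adding an arbitrary direction when a point is linearly dependent on its predecessors. Let $V_i=\mathrm{span}(e_1,\dots,e_i)$. It is known that $E_{th}=\int_0^1\sqrt{\xi''}$ is the limit for stable algorithms [16], and this was applied to low temperature Langevin dynamics in Ref. [17]. We need the price of exceeding it, uniformly in $n$.

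**(II)** *For $\delta>0$, the probability that $V_n$ contains orthonormal $y^1,\dots,y^k$ with $\sum_a[h(y^a)-E_{th}]\ge\delta$ is at most $e^{-N\lambda\delta+o(N)}$. Also, with probability tending to one, every unit $y\in V_n$ obeys*
$$h(y)\le E_{th}-\frac\lambda4\sum_i\langle y,e_i\rangle^{2p}+o(1). \tag{21}$$

Fix deterministic vectors $c_1,\dots,c_n\in\mathbb R^k$ with $\sum_ic_ic_i^T=1$. Put $y_i^a=\sum_{j\le i}c_j^ae_j$ and $g_i^a=\Pi_{V_i}^\perp\nabla H(y_i^a)$. The Gram matrix of the $y_i^a$ is $Q_i=\sum_{j\le i}c_jc_j^T$, and $0\preceq Q_i\preceq1$. Let $u(r)=\sqrt{\xi''(r)}+\gamma$ with $\gamma>0$. For $0<\lambda'\le\lambda$, define
$$\mathcal M_i=\exp\Big\{\lambda'N\sum_a\Big[h(y_i^a)+\frac{|g_i^a|^2}{2u(Q_i^{aa})}\Big]\Big\},\qquad\mathcal M_0=1.$$

At stage $i$ we reveal $\nabla H$ on all of $V_i$. Together with the independent randomness, this determines $e_{i+1}$. By induction, the components of the symmetrized coupling tensor with at least two indices in $V_i^\perp$ keep their unconditioned Gaussian law.

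Write $c=c_{i+1}$ and $Q(s)=Q_i+s\,cc^T$ for $0\le s\le1$. Let $\Xi(s)=\xi'(Q(s))$, applied entrywise, and let $\Gamma(s)=\mathrm{diag}\,u(Q^{aa}(s))$. Expanding in powers of $e_{i+1}$,
$$\sum_a[h(y^a_{i+1})-h(y^a_i)]=\sum_ac^a\langle g_i^a,e_{i+1}\rangle+\omega,\qquad g_{i+1}^a=\Pi^\perp_{V_{i+1}}g_i^a+\zeta^a.$$
The new terms $\omega$ and $\zeta$ are independent centered Gaussians. The Euclidean coordinates of $\zeta$ in $V_{i+1}^\perp$ are independent, each with covariance matrix $D=\Xi(1)-\Xi(0)$. The variance of $\omega$ is $v_{i+1}/N$, where
$$v_{i+1}=\int_0^1c^T[\Xi(s)-\Xi(0)]c\,ds.$$

The value of $\lambda$ comes from the matrix inequality
$$\Gamma'(s)\succeq\lambda\,\Xi'(s)\succeq0. \tag{22}$$
To check it, apply the Schur product theorem to $1-Q$ and the entrywise power $Q^{\circ(p-3)}$. This gives $Q^{\circ(p-2)}\preceq\mathrm{diag}\,(Q^{aa})^{p-3}$. On the other hand, for $0<r\le1$,
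$$u'(r)=\lambda p(p-1)r^{(p-4)/2}\ge\lambda p(p-1)r^{p-3}.$$
Multiplying on both sides by $\mathrm{diag}\,c$ yields (22).

Now average $\mathcal M_{i+1}$ over the new variables. Each coordinate of $\zeta$ gives the factor $\det[1-\lambda'\Gamma(1)^{-1}D]^{-1/2}$. It also changes the matrix of the quadratic form from $\Gamma(1)^{-1}$ to $[\Gamma(1)-\lambda'D]^{-1}$, which is at most $\Gamma(0)^{-1}$ by (22). For the component $\alpha=\langle g_i^a,e_{i+1}\rangle$, use $c^a\alpha-\alpha^2/2u\le u(c^a)^2/2$. The conditional expectation at stage $i$ therefore satisfies
$$\frac{2}{\lambda'N}\ln\mathbb E_i\frac{\mathcal M_{i+1}}{\mathcal M_i}\le c^T\Gamma(0)c+\lambda'v_{i+1}-\frac1{\lambda'}\ln\det[1-\lambda'\Gamma(1)^{-1}D].$$
By (22), the first two terms sum to at most $\int_0^1c^T\Gamma c\,ds-(\lambda-\lambda')v_{i+1}$. The last term equals
$$\int_0^1\mathrm{Tr}\Big\{\big[\Gamma(1)-\lambda'(\Xi(1)-\Xi(s))\big]^{-1}\Xi'(s)\Big\}ds\le\int_0^1\mathrm{Tr}\,[\Gamma^{-1}\Xi']\,ds\le\int_0^1c^T\Gamma c\,ds.$$
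Summed over the steps, the integrals $\int c^T\Gamma c\,ds$ give $k\int_0^1u=k(E_{th}+\gamma)$. Letting $\gamma\to0$,
$$\mathbb E\exp\Big[\lambda'\sum_aH(y_n^a)\Big]\le\exp\Big\{\lambda'N\Big[kE_{th}-\frac{\lambda-\lambda'}2\sum_iv_i\Big]\Big\}. \tag{23}$$

Apply Markov's inequality over a net of mesh $1/N$ in the coefficients. The net has polynomial size. The error from the net vanishes unless the derivative bound exceeds $\ln N$, which is superexponentially unlikely. The choice $\lambda'=\lambda$ gives the first part of (II). For $k=1$ we have $v_i\ge c_i^{2p}$, and $\lambda'=\lambda/2$ gives (21).

The third step combines this price with the weight of the starting state.

**(III)** *Fix $k$ blocks and depths $E_1,\dots,E_k$. Let $\mathcal T$ be the event that the trajectory rests at these depths on these blocks, with overlaps between different blocks at most $\eta$. For each index $a$,*
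$$\frac1N\ln\mathbb E\big[1_\Omega ZP(\mathcal T)\big]\le\Phi(E_a)-\lambda\sum_{b\ne a}(E_b-E_{th})+o(1). \tag{24}$$
*Also $\mathbb E\,1_\Omega\int_{\mathcal B(E)}e^{\beta H}dx\le e^{N[\Phi(E)+o(1)]}$. Here $o(1)$ vanishes as $N\to\infty$ and then $\epsilon,\eta\to0$. It does so uniformly over bounded depths and regardless of the lengths and positions of the blocks.*

Let $x$ be the initial point of block $a$, let $y$ be its normalized average, and put $E=E_a$. Under $ZP$ the point $x$ has weight $e^{\beta H(x)}dx$. Given $x$, the past and the future are independent Langevin runs.

We first replace the existence of $y$ by an integral, a version of the Kac–Rice formula for approximate critical points (compare Ref. [18]). Let $Y$ be $\nabla^2H(y)-pE$ restricted to the tangent space. Put $r=\epsilon^{1/2}$ and $\gamma=\epsilon^{1/8}$. For tangent $v$ with $|(Y^2+\gamma^2)^{1/2}v|\le r$, the unit vector $y'=\sqrt{1-|v|^2}\,y+v$ is within $o(1)$ of $y$. Taylor's formula gives
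$$|\nabla H(y')-pEy'|\le r+O(\epsilon+r^2/\gamma^2)=r(1+o(1)). \tag{25}$$
By (10), the spectral law of $\nabla^2H(y)$ tends to $\nu$ uniformly in $y$. These $y'$ therefore have measure at least $r^Ne^{-N[\Lambda(E)+o(1)]}$. We may bound the indicator of $\mathcal T$ by the inverse of this measure times an integral over all $y'$ that satisfy (25), have $\langle x,y'\rangle=\sqrt q+o(1)$, and are nearly orthogonal to the normalized averages $y^b$ of the other blocks.

For fixed $y'$, the tangential gradient has independent coordinates of variance $p$ and is independent of $h(y')$. So (25) has probability at most $r^N\exp\{\frac N2[1-\ln p-E^2+o(1)]\}$. The allowed $x$ have measure $\exp\{\frac N2[\ln(1-q)+o(1)]\}$.

Given $\nabla H(y')=g$, the mean of $h(v)$ is
$$\ell_g(v)=\langle g,v\rangle\langle y',v\rangle^{p-1}-\tfrac{p-1}p\langle g,y'\rangle\langle y',v\rangle^p .$$
The conditional covariance of $H(x)$ and $H(v)$ is $N\psi(v)$, where
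$$\psi(v)=\xi(\langle x,v\rangle)-\xi(s)-\xi'(s)(\langle x,v\rangle-s),\qquad s=\langle x,y'\rangle\langle y',v\rangle.$$
The conditional mean of $e^{\beta H(x)}$ is $\exp\{N[\beta\ell_g(x)+\beta^2\psi(x)/2]\}$. Here $\ell_g(x)=q^{p/2}E+o(1)$ and $\psi(x)=1-\xi(q)-(1-q)\xi'(q)+o(1)$. The powers of $r$ cancel, and the product of all these factors is $e^{N[\Phi(E)+o(1)]}$. This proves the bound for $\mathcal B(E)$.

It remains to bound the probability of the conditions on the other blocks, under the conditional law tilted by $e^{\beta H(x)}$. That law is realized by
$$h=\bar h+\ell_{g-\nabla\bar H(y')}+\beta\psi, \tag{26}$$
where $\bar H=N\bar h$ is an unconditioned Hamiltonian. The function (26) is independent of $\nabla\bar H(y')$. We may therefore require this gradient to be bounded, at the cost of a factor 2.

Query $\nabla\bar H(y')$ first. After that, the two Euler runs for $H$ from $x$ form a gradient procedure for $\bar H$. For $H\in\Omega$, choose the Euler step so that the approximation error is $o(1)$ and its failure probability is negligible. The $y^b$ with $b\ne a$ are then within $o(1)$ of an orthonormal family in the span of the queries. They are nearly orthogonal to $x$ and $y'$, so the last two terms of (26) are $o(1)$ at these points. Hence $\bar h(y^b)=E_b+o(1)$. Statement (II), applied to $\bar H$, supplies the remaining term of (24).

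We can now prove the upper bounds. Result (c) follows from (24), Markov's inequality and (i). For (a), statement (I) shows that each of the $k$ intervals contains a resting block, except with probability $(t+1)e^{-MN}$. The depths are bounded on $\Omega$, so we can round them to a finite grid, doubling $\epsilon$. The number of choices of blocks and depths is then independent of $N$. For each choice, apply (24) with $a$ the index of the smallest depth. This gives the right side of (7).

To evaluate the maximum, note that (3) is stationary in $q$ at $q(E)$, and that $\Lambda'(E)=z\sqrt{p/(p-1)}$. Consequently
$$\sqrt{p(p-1)}\;\Phi'(E)=\frac z{1-q}-\frac{p-1}z. \tag{27}$$
The derivative of the right side with respect to $q$ is
$$\frac{(p-2)z-(p-1)(pq-p+2)/z}{2q(1-q)}.$$
This is negative, because $z\le1$ and $q>(p-2)/(p-1)$. Since $q$ increases with $E$, the function $\Phi$ is concave, and $\Phi'(E_{th})=2\lambda(1/X-1)$. The maximum in (7) is therefore at $E_{th}$ exactly when $X\ge2/(k+1)$.

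For the lower bound we cool the system slowly. For a law $\rho$ on the sphere, let
$$\mathcal F_\beta(\rho)=\beta\int h\,d\rho-\frac1N\mathrm{KL}(\rho\,\|\,dx)=\frac1N\big[\ln Z-\mathrm{KL}(\rho\,\|\,\mathrm{Gibbs})\big],$$
where KL is relative entropy. Start from the uniform law. At each of $\beta_j=j\beta/n$, for $j=1,\dots,n$, run the dynamics for an independent time uniform on $\{0,\dots,L'-1\}$. On $\Omega$, the density with respect to the current Gibbs measure never exceeds $e^{2K\beta N}$. Hence (I), with $M>2K\beta$, applies at every stage. For large $L'$, the mean of $h$ at the end of stage $j$ is at least $h_*(\beta_j)-O(\epsilon)$.

The dynamics cannot decrease $\mathcal F_{\beta_j}$, and each change of temperature adds $(\beta/n)\int h\,d\rho$. By (11), for any $\delta>0$ we can choose $n$ and $L'$, independent of $N$, so that the final law $\rho$ satisfies
$$\frac1N\mathrm{KL}(\rho\,\|\,\mathrm{Gibbs})\le F-\Phi_{th}+\delta \tag{28}$$
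with probability tending to one.

We claim that the dynamics started from $\rho$ realizes $\mathcal E_k$ with probability tending to one, if $t$ is large enough. Fix $t_1$. An Euler scheme for the cooling and for $[0,t_1]$ spans a space $V$ of bounded dimension $n_0$. With high probability, every $\sigma_s$ with $s\le t_1$ is within $\eta/2$ of $V$. Now choose a new accuracy $\epsilon$, small in terms of $n_0$, $\eta$ and $L$, and take $\tau$ to be a large multiple of $L$. By (I), there is with high probability a resting block between $t_1$ and some fixed $t_2$.

Append to the procedure a finer Euler scheme, with the same noise, up to $t_2$. The normalized average $y$ of the resting block lies within $\epsilon$ of the enlarged span, and $h(y)\ge E_{th}-\epsilon$. By (21), $|\Pi_Vy|^2=O(n_0\epsilon^{1/p})$. The last condition in (5) bounds by $\epsilon$ the norm of the covariance operator of $\sigma_s-m$ over the block. Hence
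$$\frac1\tau\int|\Pi_V\sigma_s|^2ds\le|\Pi_Vm|^2+n_0\epsilon=O(n_0\epsilon^{1/p}).$$
Some subinterval of length $L$ has an average no larger than this. By (13), $|\Pi_V\sigma_s|\le\eta/2$ throughout that subinterval. Its overlaps with the whole trajectory on $[0,t_1]$ are thus at most $\eta$. Starting from $t_1=L$ and repeating the argument $k-1$ times proves the claim. The probability here is joint over couplings and noise, and Markov's inequality gives the claim for typical couplings.

For any path event $\mathcal A$, monotonicity of relative entropy gives
$$P_\rho(\mathcal A)\ln\frac1{P(\mathcal A)}\le\mathrm{KL}(\rho\,\|\,\mathrm{Gibbs})+\ln2. \tag{29}$$
With $\mathcal A=\mathcal E_k$ and (28), this is the left side of (7), and (a) is proved.

For (b), take the last cooling stage long enough that time zero is good with probability at least $1-\epsilon-o(1)$. By (21), its depth is at most $E_{th}+O(\epsilon)$. Thus $\sigma_0\in\mathcal B(E_{th})$, to any prescribed accuracy, with probability arbitrarily close to one. By (29), the event $\mathcal E_k\cap\{\sigma_0\in\mathcal B(E_{th})\}$ has action at least $\Phi_{th}-F$. By (III), the conditioning event has action at most $\Phi_{th}-F$. This proves (b).

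Result (c) also constrains escape from the states that dominate equilibrium. For $T_s<T<T_d$ their depth $E_{eq}$ is the zero of (27), where $\beta^2pq^{p-2}(1-q)=1$. Substitution in (3) gives $\Phi(E_{eq})=\beta^2/2=F$. By (8), a transition from such a state to any uncorrelated state has action at most
$$-\lambda(E_{eq}-E_{th})\simeq-\frac{(p-2)^2}{2p(p-1)}\Big(1-\frac T{T_d}\Big)\qquad(T\to T_d). \tag{30}$$
Near $T_d$ this cost is parametrically larger than the Franz–Parisi barrier [1], which opens at a spinodal and grows as $(T_d-T)^{3/2}$. It is also larger than the cost in (9). The total escape probability thus comes from rare initial states, and it differs from the rate for a typical initial configuration studied in Refs. [6,7].

To conclude, the probability of visiting $k$ uncorrelated states is given by the Gibbs weight of the threshold states whenever $X\ge2/(k+1)$. This gives the exact action of a single escape for $X\ge2/3$, and the highest states escape with zero action at all $T<T_d$. Three questions are left open. For a single escape with $X<2/3$ we have only the bounds (7). For states of prescribed depth below the threshold, (8) is a one-sided bound. Finally, as in Refs. [5–7], the limit $N\to\infty$ is taken before the long time limit, so our results do not determine lifetimes on exponentially long time scales.

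---

[1] S. Franz and G. Parisi, J. Phys. I France **5**, 1401 (1995).

[2] A. Cavagna, I. Giardina and G. Parisi, arXiv:cond-mat/9702069 and arXiv:cond-mat/9706027.

[3] V. Ros, G. Biroli and C. Cammarota, Europhys. Lett. **126**, 20003 (2019); SciPost Phys. **10**, 002 (2021).

[4] R. Gheissari and A. Jagannath, Ann. Inst. H. Poincaré Probab. Stat. **55**, 756 (2019); G. Ben Arous and A. Jagannath, Commun. Pure Appl. Math. **77**, 139 (2024).

[5] A. V. Lopatin and L. B. Ioffe, Phys. Rev. Lett. **84**, 4208 (2000), arXiv:cond-mat/9907135.

[6] T. Rizzo, Phys. Rev. B **104**, 094203 (2021).

[7] P. Charbonneau, G. Folena, E. M. Malatesta, T. Rizzo and F. Zamponi, Phys. Rev. E **113**, 034107 (2026).

[8] T. Louis-Sarrola, V. Ros and P. Urbani, arXiv:2611.36284.

[9] A. Crisanti and H.-J. Sommers, Z. Phys. B **87**, 341 (1992); M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006); W.-K. Chen, Electron. J. Probab. **18**, no. 94 (2013).

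[10] A. Crisanti and H.-J. Sommers, J. Phys. I France **5**, 805 (1995); A. Auffinger, G. Ben Arous and J. Černý, Commun. Pure Appl. Math. **66**, 165 (2013).

[11] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[12] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Ch. 5.

[13] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993); L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997); G. Biroli, J. Phys. A **32**, 8365 (1999).

[14] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **136**, 619 (2006).

[15] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[16] E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); B. Huang and M. Sellke, arXiv:2110.07847.

[17] M. Sellke, Commun. Pure Appl. Math. **77**, 4065 (2024).

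[18] B. Huang and M. Sellke, arXiv:2308.09677.
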